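\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\demo}{\noindent{\bf Proof}\hskip10pt}
\newcommand{\step}[1]{\medskip{\it Step #1:}}
\def\G{\Gamma}
\def\D{\Delta}

\begin{document}

\begin{center}
{\bf\Large HAMILTON CYCLES IN SEMISYMMETRIC\\[2mm] GRAPHS OF ORDER $2p^k$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph is {\em semisymmetric} if it is regular and its automorphism group is transitive on the edges but not on the vertices. Du and Yuan asked for a connected semisymmetric graph with no Hamilton cycle, and Chen showed that there is none of order $2p^3$, for $p$ a prime. We treat the orders $2p^k$ with $k$ arbitrary. We prove that for each $k$ all but finitely many connected semisymmetric graphs of order $2p^k$ are Hamiltonian, with an explicit bound on $p$ for any exception. We also prove that there is no exception, for any $p$ and $k$, whose valency is a prime or is coprime to $p$. The main new tool is that a connected regular bipartite graph with an edge-transitive $p$-group preserving its parts is Hamilton-laceable, once $p$ is large in terms of $k$. In addition, every connected bipartite vertex-transitive graph of order $2p^k$ is shown to be Hamiltonian.
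\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, $p$ is a prime and $k\ge 1$. A regular graph $\G$ is {\em semisymmetric} if $\Aut(\G)$ is transitive on its edges but not on its vertices. In that case $\G$ is bipartite, and its parts $W$ and $U$ are the orbits of $\Aut(\G)$ and have equal size. A bipartite graph is {\em Hamilton-laceable} if any two vertices in different parts are the ends of a Hamilton path.

Folkman \cite{Fol} began the study of semisymmetric graphs and showed that none has order $2p$ or $2p^2$. Those of order $2pq$ were classified by Du and Xu \cite{DX}. Wang and Du \cite{WD} took up the order $2p^3$. They showed that if the automorphism group is unfaithful on one part, then the graph is {\em expanded} from a smaller one: each vertex in one part of the smaller graph is replaced by $p$ vertices with the same neighbours. The classification in that case was completed in \cite{DW}. For general $k$ no classification is in sight, and one looks for properties of all these graphs that can be proved without one.

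Hamiltonicity is the natural first candidate. Lov\'asz asked whether every connected vertex-transitive graph has a Hamilton path. Witte \cite{Wit} proved that connected Cayley digraphs of $p$-groups have Hamilton cycles, and Maghsoudi, Maru\v si\v c and Miraftab \cite{MMM} recently proved that connected vertex-transitive graphs of prime-power order do. For vertex-transitive graphs of order $2p^2$ see \cite{Mar}. Du and Yuan \cite{DY} posed the corresponding problem for semisymmetric graphs: {\em find a connected one with no Hamilton cycle.} They excluded the orders $2pq$, and Chen \cite{Che} excluded the orders $2p^3$. Both proofs rely on the classifications mentioned above.

Our main result concerns all exponents $k$, and it uses no classification.

\begin{theorem}\label{main1}
Let $\G$ be a connected semisymmetric graph of order $2p^k$ and valency $d$. Then $\G$ has a Hamilton cycle in each of the following cases:
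\begin{enumerate}
\item[{\rm (1)}] $p$ does not divide $d$;
\item[{\rm (2)}] $d=p$;
\item[{\rm (3)}] $d$ is arbitrary and
\begin{equation}\label{big}
p\ \ge\ 2\cdot 10^6\,k^4\,64^k\,(\ln p)^3 .
\end{equation}
\end{enumerate}
\end{theorem}

For fixed $k$, only finitely many primes violate (\ref{big}). This gives the following.

\begin{cor}\label{cor}
For each $k$, all but finitely many connected semisymmetric graphs of order $2p^k$ are Hamiltonian. Those of prime valency are Hamiltonian for all $p$ and $k$.
\end{cor}

A Sylow $p$-subgroup $P$ of $\Aut(\G)$ is transitive on $W$ and on $U$. The difficulty, which does not arise for vertex-transitive graphs of order $p^k$, is that these two actions may be quite different. A normal subgroup of $P$ can have longer orbits on one part than on the other, as happens for expanded graphs. The quotient graph then has unequal parts, so it has no Hamilton cycle to lift. Theorem~\ref{balanced} below settles the case where unequal quotients can be avoided. It yields Theorem~\ref{main1}.(1), and also the next result.

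\begin{theorem}\label{main2}
Every connected bipartite vertex-transitive graph of order $2p^k$ has a Hamilton cycle.
\end{theorem}

To prove Theorem~\ref{main1}.(3) we cut $\G$ into the components formed by one orbit of $P$ on edges. These components are the vertices of a vertex-transitive digraph of prime-power order, so they can be visited in a cycle. We have no control over where that cycle enters and leaves a component. The following theorem shows that none is needed.

\begin{theorem}\label{main3}
Let $\D$ be a connected bipartite graph with two parts of size $p^k$, where $p$ satisfies {\rm (\ref{big})}. Suppose that some $p$-subgroup of $\Aut(\D)$ preserves the parts and is transitive on the edges. Then $\D$ is Hamilton-laceable.
\end{theorem}

\begin{rem}{\rm
We do not settle all the orders $2p^k$. By Theorem~\ref{main1} and \cite{Che}, a solution of the problem of Du and Yuan of such an order would have $k\ge4$, a prime $p$ violating (\ref{big}), and a valency which is a proper multiple of $p$. That case remains open.}
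\end{rem}

\begin{rem}{\rm
Digraphs with cyclic layers, which we use in Section~3, are also the tool of \cite{MMM}. We claim no novelty for Lemma~\ref{free} or Corollary~\ref{vt}, and prove them because we need them in directed and many-orbit form. Section~4 uses P\'osa's rotations \cite{Pos}, the classical lifting of cycles (see \cite{Als}), and the idea from the absorbing method \cite{RRS} of reserving a path that can be rerouted later. Random walks are used to build such paths in expanders by Brada\v c and Janzer \cite{BJ}. They prove that regular bipartite expanders are Hamiltonian when the valency is large in terms of the expansion and the logarithm of the order. The graphs of Theorem~\ref{main1} need not expand that well: the graph $\G_2(p)$ of \cite{WD} has valency $2p$ and is built on a cycle of length $p$. The graphs of Theorem~\ref{main3} do expand, by Lemma~\ref{diam}. Our proof for them is elementary and does not use \cite{BJ}.}
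\end{rem}

Section~2 collects notation and standard facts. Theorems~\ref{main2} and~\ref{main3} are proved in Sections~3 and~4, and Theorem~\ref{main1} is deduced in Section~5.

\section{Preliminaries}

Groups act on the right, $G_v$ is the stabilizer of $v$, and $[g,h]=g^{-1}h^{-1}gh$. We write $Z(G)$ and $\Phi(G)$ for the centre and the Frattini subgroup of $G$, and $d(x,y)$ for the distance between two vertices.

Digraphs may have loops, and are called {\em connected} if they are connected when directions are ignored. Their Hamilton cycles are directed, and may have length $1$ or $2$. A graph is regarded as a digraph with two opposite arcs for each edge. If the graph has at least three vertices, the two meanings of Hamilton cycle agree.

If a group $N$ acts on a digraph $\G$, the {\em quotient} $\G_N$ has the $N$-orbits as vertices, with an arc from one orbit to another whenever $\G$ has such an arc. A walk in $\G_N$ can be lifted to $\G$, starting at any vertex of its first orbit.

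The next facts are standard; see \cite{Hup,Wie}.

\begin{prop}\label{facts}
\begin{enumerate}
\item[{\rm (1)}] If a finite group is transitive on a set of $p$-power size, then so are its Sylow $p$-subgroups.
\item[{\rm (2)}] Maximal subgroups of a $p$-group $P$ are normal of index $p$. A subset generates $P$ if and only if it spans the $\mathrm{GF}(p)$-space $P/\Phi(P)$.
\item[{\rm (3)}] If $D$ is edge-transitive on a connected bipartite graph and preserves the parts, then $D$ is transitive on each part, and $D=\langle D_w,D_u\rangle$ for each edge $\{w,u\}$.
\end{enumerate}
\end{prop}

We also need a well-known estimate for random walks (compare \cite{DS}).

\begin{prop}\label{mix}
Let $\D$ be a connected regular edge-transitive bipartite graph with parts of size $n\ge2$ and diameter $\delta$. Let $M$ be the transition matrix of the simple random walk on $\D$. If $\ell\ge\delta^2\ln(2n)$ and $\ell\equiv d(x,y)\pmod 2$, then
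$$\frac1{2n}\le M^\ell(x,y)\le\frac3{2n}.$$
\end{prop}

\demo Let $d$ be the valency. For each ordered pair of vertices, choose a shortest path between them uniformly at random. By edge-transitivity, the expected number of chosen paths through an edge is the same for all $nd$ edges, so it is at most $4n\delta/d$. For a real function $f$ on the vertices with sum zero, the Cauchy--Schwarz inequality along the paths gives
$$4n\|f\|^2=\sum_{x,y}(f(x)-f(y))^2\le\frac{4n\delta^2}{d}\sum_{\{x,y\}\in E(\D)}(f(x)-f(y))^2=4n\delta^2\langle f,(I-M)f\rangle .$$
The spectrum of $M$ is symmetric about $0$. Hence every eigenvalue other than the simple eigenvalues $\pm1$ has absolute value at most $1-\delta^{-2}$. The eigenvalues $\pm1$ contribute $1/n$ to $M^\ell(x,y)$. The others contribute at most $(1-\delta^{-2})^\ell\le 1/(2n)$ in absolute value. \qed

\section{Proof of Theorem~\ref{main2}}

We say that a digraph is {\em layered} by a group $K$ acting on it if the $K$-orbits can be numbered $V_0,\dots,V_{m-1}$, with indices modulo $m\ge1$, so that every arc leads from some $V_i$ to $V_{i+1}$, and each $V_i$ sends at least one arc. A digraph with at least one arc is layered by any vertex-transitive group, with $m=1$. A connected bipartite graph is layered by any group whose orbits are its two parts, with $m=2$.

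For $m=1$, the first lemma is Witte's theorem.

\begin{lem}\label{free}
A connected digraph layered by a semiregular $p$-group $K$ has a Hamilton cycle.
\end{lem}

\demo We use induction on $|K|$. If $K=1$, the digraph is a cycle, so let $K\ne1$. Identify $V_i$ with $\{i\}\times K$, where $K$ acts by right multiplication. There are nonempty sets $S_i\subseteq K$ such that the arcs are $(i,g)\to(i+1,sg)$, for $s\in S_i$ and $g\in K$.

Write $E=K/\Phi(K)$ additively, and let $\bar s$ be the image of $s$ in $E$. Choose $s_i\in S_i$ for each $i$, and put $t=\sum_i\bar s_i$. Call the vectors $\bar s-\bar s_i$, for $s\in S_i$, the {\em differences}. The elements $g$ for which $(0,g)$ lies in the component of $(0,1)$ form a subgroup. Following a walk from $(0,1)$ back to $V_0$, we see that the image of this subgroup in $E$ is spanned by $t$ and the differences. So, by Proposition~\ref{facts}.(2), a digraph of this form is connected if and only if $t$ and the differences span $E$.

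We may assume that $t\ne0$. Indeed, if $t=0$ then some difference $\bar s-\bar s_i$ is nonzero, and we replace $s_i$ by $s$. Extend $t$ to a basis of $E$ by adjoining differences. Delete from each $S_i$ all elements except $s_i$ and those used for this basis. The resulting spanning subdigraph $\G'$ is still connected.

The adjoined differences span a hyperplane of $E$ not containing $t$. Let $K'$ be its preimage in $K$. Every arc of $\G'$ leaving the $K'$-orbit $\{i\}\times gK'$ enters $\{i+1\}\times s_igK'$. Since $s_{m-1}\cdots s_0\notin K'$, the $pm$ orbits of $K'$ follow one another in a single cycle. Thus $\G'$ is layered by $K'$, and induction applies. \qed

\begin{lem}\label{conn}
Let a $p$-group $T$ act on a digraph $Y$, and suppose that $T$ is generated by its vertex stabilizers. If $Y_T$ is connected, then so is $Y$.
\end{lem}

\demo A component $C$ of $Y$ meets every $T$-orbit, and its setwise stabilizer contains $T_v$ for all $v\in C$. If this setwise stabilizer were proper, it would lie in a proper normal subgroup of $T$. That subgroup would contain all vertex stabilizers, a contradiction. So $C$ is $T$-invariant, and $C=Y$. \qed

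Call a subgroup {\em balanced} if all its orbits on vertices have the same length.

\begin{theorem}\label{balanced}
Let $\G$ be a connected digraph layered by a $p$-group $P$. If $P$ has a chief series $P=P_0>P_1>\dots>P_r=1$ all of whose terms are balanced, then $\G$ has a Hamilton cycle.
\end{theorem}

\demo Let $T_i$ be the subgroup generated by all the vertex stabilizers $(P_i)_v$. It is normal in $P$, and $T_r=1$. We prove by induction on $i$ that $\G_{T_i}$ has a Hamilton cycle.

The group $P/T_0$ is semiregular on $\G_{T_0}$, and this digraph is connected and layered by it. So Lemma~\ref{free} gives the case $i=0$.

Suppose that $\G_{T_i}$ has a Hamilton cycle, where $i<r$. If $T_i\le P_{i+1}$, then $T_{i+1}=T_i$ and we are done. Otherwise $(P_i)_v\not\le P_{i+1}$ for some vertex $v$. This then holds for every $v$, because $|(P_i)_v|$ and $|(P_{i+1})_v|$ do not depend on $v$. Hence $K=T_i\cap P_{i+1}$ has index $p$ in $T_i$ and satisfies $T_i=(P_i)_vK$ for all $v$. So $K$ and $T_i$ have the same orbits.

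Let $Y$ consist of all vertices of $\G$ and all arcs that project onto arcs of the Hamilton cycle of $\G_{T_i}$. By Lemma~\ref{conn}, $Y$ is connected. It is layered by $T_i$, and hence by $K$. Since $K_v=(P_{i+1})_v\le T_{i+1}\le K$ for all $v$, the group $K/T_{i+1}$ is semiregular on $Y_{T_{i+1}}$. By Lemma~\ref{free}, this spanning subdigraph of $\G_{T_{i+1}}$ has a Hamilton cycle. \qed

Normal subgroups of a transitive group are balanced. Applying Theorem~\ref{balanced} to a Sylow $p$-subgroup gives the following; for graphs it is the theorem of \cite{MMM}.

\begin{cor}\label{vt}
Every connected vertex-transitive digraph of order $p^k$ has a Hamilton cycle.
\end{cor}

\noindent{\bf Proof of Theorem~\ref{main2}:} Let $\G$ have parts $W$ and $U$, and fix $w\in W$ and $u\in U$. The subgroup of $\Aut(\G)$ preserving the parts has index $2$. Let $P$ be a Sylow $p$-subgroup of it, so that $P$ is transitive on both parts. By the Frattini argument, some automorphism of $\G$ normalizes $P$ and interchanges the parts. Therefore every characteristic subgroup of $P$ is balanced.

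Put $\Lambda_0=P$ and $\Lambda_{i+1}=[\Lambda_i,P]\Lambda_i^p$. These subgroups are balanced, and each $E=\Lambda_i/\Lambda_{i+1}$ is a $\mathrm{GF}(p)$-space centralized by $P$. The images $E_w$ and $E_u$ of $(\Lambda_i)_w$ and $(\Lambda_i)_u$ in $E$ have equal dimension, so they have a common complement $C$. Take a complete flag of $E$ through $C$. Each member $E'$ of it contains $C$ or is contained in $C$, and so $|E'\cap E_w|=|E'\cap E_u|$. The preimage $H$ of $E'$ is normal in $P$, and
$$|H_w|=|E'\cap E_w|\,|(\Lambda_{i+1})_w|=|E'\cap E_u|\,|(\Lambda_{i+1})_u|=|H_u|.$$
Thus $H$ is balanced. These preimages form a chief series of $P$, and Theorem~\ref{balanced} applies. \qed

\section{Proof of Theorem~\ref{main3}}

In Subsection~4.1 we bound the diameter of $\D$ independently of $p$. In Subsection~4.2 we use this bound to construct short paths which can be rerouted. In Subsection~4.3 we carry such paths through a chain of quotients, whose parts may be unequal.

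\subsection{The diameter}

\begin{lem}\label{diam}
Let a $p$-group $D$ act edge-transitively on a connected bipartite graph $\D$, preserving the parts. If the smaller part has size $p^m$, then $\D$ has diameter at most $3\cdot2^m-1$.
\end{lem}

\demo We use induction on the order of $\D$, and we may assume that $D$ is faithful. Let $\{w,u\}$ be an edge, so that $D=\langle D_w,D_u\rangle$. If $D$ is abelian, then $D=D_uD_w$, and $D_w$ is transitive on the part containing $u$. So $\D$ is complete bipartite, and its diameter is at most $2$.

Suppose that $D$ is nonabelian. Take a noncentral element $g$ in its second centre. The map $h\mapsto[g,h]$ is a nontrivial homomorphism from $D$ to $Z(D)$. Hence there are $v\in\{w,u\}$ and $h\in D_v$ such that $z=[g,h]$ has order $p$. Put $Z=\langle z\rangle$, and let $\bar\delta$ be the diameter of $\D_Z$. Since $Z$ is central, it acts on each part either trivially or without fixed points.

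If $Z$ is trivial on one part, then the vertices in each $Z$-orbit have the same neighbours. So $\D$ has diameter at most $\max\{\bar\delta,2\}$, and induction gives the result.

Otherwise both parts of $\D_Z$ are $p$ times smaller than those of $\D$, and $\bar\delta\le3\cdot2^{m-1}-1$. Choose $x$ in the $Z$-orbit of $v^g$ with $d(v,x)\le\bar\delta$. Since $gh=hgz$ and $h$ fixes $v$, we have $x^h=x^z$. Thus the powers of $h$ fix $v$ and carry $x$ to every vertex of $x^Z$. So all of $x^Z$ lies within distance $\bar\delta$ of $v$. Every vertex of $\D$ is within distance $\bar\delta$ of some vertex of $x^Z$, and hence within distance $2\bar\delta$ of $v$. The same holds with $v$ replaced by any vertex of its part. Therefore the diameter of $\D$ is at most $2\bar\delta+1\le3\cdot2^m-1$. \qed

\subsection{Rainbow paths}

For the rest of this section, $\D$ satisfies the hypotheses of Theorem~\ref{main3}. Let $W$ and $U$ be its parts, $\delta$ its diameter, and $D$ the given $p$-group. Note that $\D$ is regular. Put
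$$t=\lceil\delta^2\ln(2p^k)\rceil,\qquad L=3t.$$
Then $L\ge6$. Lemma~\ref{diam} gives $t\le(\delta+1)^2\ln(2p^k)\le18k\,4^k\ln p$. Since $9\cdot54^3<2\cdot10^6$, it follows from (\ref{big}) that
\begin{equation}\label{pL}
p\ge9kL^3 .
\end{equation}

Take an edge $\{w,u\}$, with $w\in W$, and maximal subgroups $M_w\ge D_w$ and $M_u\ge D_u$ of $D$. They are distinct, because $D=\langle D_w,D_u\rangle$. The normal subgroup $N=M_w\cap M_u$ has index $p^2$, with $D_wN=M_w$ and $D_uN=M_u$. So $N$ has $p$ orbits on each part. We call these $2p$ orbits the {\em colours}. The group $D_w$ is transitive on the colours in $U$, and $D_u$ is transitive on those in $W$. Consequently:
\begin{quote}
$(*)$\quad {\em every vertex has equally many neighbours of each of the $p$ colours in the other part.}
\end{quote}
In particular $\D_N\cong K_{p,p}$. A path is {\em rainbow} if its vertices have distinct colours.

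\begin{lem}\label{link}
Let $x$ and $y$ be vertices, and let $F$ be a set of at most $2kL^2$ colours. There is a walk from $x$ to $y$ of length $L$ or $L+1$ whose interior vertices have distinct colours, none of them in $F$.
\end{lem}

\demo Choose $\ell\in\{L,L+1\}$ with $\ell\equiv d(x,y)\pmod2$. By Proposition~\ref{mix}, walks of length $\ell$ from $x$ to $y$ exist. Let $X_0,\dots,X_\ell$ be one chosen uniformly at random.

Fix $0<a\le b<\ell$. One of the intervals $[0,a]$, $[a,b]$, $[b,\ell]$ has length at least $t$; call it $[c,c']$. Compare the pair of walks
$$(X_0,X_1,\dots,X_c),\qquad(X_\ell,X_{\ell-1},\dots,X_{c'})$$
with a pair of independent simple random walks of the same lengths, started at $x$ and at $y$. The ratio of the probabilities of any given outcome is
$$M^{c'-c}(X_c,X_{c'})\big/M^\ell(x,y),$$
which is at most $3$ by Proposition~\ref{mix}. For the independent walks, $(*)$ shows that the colours of the vertices other than the starting ones are independent, each being uniform on $p$ colours. Both $X_a$ and $X_b$ are among these vertices. Hence $X_a$ has a colour in $F$ with probability at most $3|F|/p$. If $a<b$, then $X_a$ and $X_b$ have the same colour with probability at most $3/p$.

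There are at most $L$ interior vertices. So the walk fails with probability less than $3L(|F|+L)/p\le9kL^3/p$, and this is at most $1$ by (\ref{pL}). \qed

\begin{lem}\label{fork}
Let $a,x,y$ be vertices of three different colours, with $x$ and $y$ in the same part. Let $F$ be a set of at most $kL^2$ other colours. Then there are rainbow paths $Q_x$ from $a$ to $x$ and $Q_y$ from $a$ to $y$ with the same vertex set. This set has at most $L^2$ elements and contains no vertex with a colour in $F$.
\end{lem}

\demo We apply Lemma~\ref{link} repeatedly. Each time we forbid the colours in $F$, those of $a,x,y$, and those of all vertices chosen so far.

First choose a path $x=v_1,v_2,\dots,v_{2m+1}=y$, where $1\le m\le(L+1)/2$. Then choose $m+1$ connecting paths: one from $a$ to $v_{2m}$, one from $v_{2i+1}$ to $v_{2i-2}$ for each $2\le i\le m$, and one from $v_3$ to $v_1$. The total number of vertices is at most
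$$1+(L+2)+L(L+3)/2\le L^2 .$$
So at most $2kL^2$ colours are ever forbidden, and Lemma~\ref{link} does apply. The connecting paths and the edges $v_{2i}v_{2i+1}$ form the rainbow path
$$Q_x:\quad a,\ \dots,\ v_{2m},v_{2m+1},\ \dots,\ v_{2m-2},v_{2m-1},\ \dots,\ v_2,v_3,\ \dots,\ v_1 .$$

Now, for $i=1,\dots,m$ in turn, add the edge $v_{2i-1}v_{2i}$ and delete the edge $v_{2i}v_{2i+1}$. By induction, just before the $i$th change we have a path from $a$ to $v_{2i-1}$ which agrees with $Q_x$ as far as $v_{2i+1}$. The change reverses the portion after $v_{2i}$. It therefore gives a path on the same vertices which ends at $v_{2i+1}$ and agrees with $Q_x$ as far as $v_{2i}$. The last path obtained is $Q_y$. \qed

\subsection{Lifting through the quotients}

Choose normal subgroups $N=N_0>N_1>\dots>N_r=1$ of $D$ with factors of order $p$, and write $\D_i=\D_{N_i}$. Then $\D_0\cong K_{p,p}$ and $\D_r=\D$. The parts of $\D_i$ have $p$-power sizes, which may differ. A rainbow path of $\D$ projects injectively into every $\D_i$.

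A {\em tour} of $\D_i$ is a closed walk which visits each vertex of a largest part exactly once, and visits all vertices of the other part equally often. A tour of $\D_r$ is a Hamilton cycle of $\D$.

The group $N_{i-1}/N_i$ is central in $D/N_i$. So it acts on each part of $\D_i$ either trivially or without fixed points. Call the index $i$ {\em two-sided} if this group acts nontrivially on both parts. Let $e_i$ be the number of two-sided indices among $1,\dots,i$. Each of them multiplies the sizes of both parts by $p$, so $e_r\le k-1$.

\begin{lem}\label{tour}
Let $0\le i\le r$, and let $\Pi$ be a rainbow path of $\D$ with at most $(k-e_i)L^2+1$ vertices. Then some tour of $\D_i$ begins with the image of $\Pi$.
\end{lem}

\demo We use induction on $i$. Every path in $K_{p,p}$ extends to a Hamilton cycle, which gives the case $i=0$. Let $i\ge1$. If $N_{i-1}/N_i$ is trivial on both parts of $\D_i$, then $\D_i=\D_{i-1}$ and there is nothing to prove. Two cases remain.

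\medskip
{\it Case 1: $N_{i-1}/N_i$ is trivial on exactly one part.}

\smallskip
Here $\D_i$ is expanded from $\D_{i-1}$: each vertex in one part $X$ of $\D_{i-1}$ is replaced by $p$ copies with the same neighbours. Since $e_i=e_{i-1}$, some tour of $\D_{i-1}$ begins with the image of $\Pi$. The number of visits it makes to each vertex of $X$ is a power of $p$. If that number is $1$, go round the tour $p$ times. Now share the visits to each vertex of $X$ equally among its $p$ copies. Any such sharing gives a tour of $\D_i$. The initial image of $\Pi$ accounts for at most one visit to each vertex, so we may give those visits to the copies prescribed by $\Pi$.

\medskip
{\it Case 2: $i$ is two-sided.}

\smallskip
Now $\Pi$ has at most $(k-1)L^2+1$ vertices. Let it run from $v$ to $a$, and take $z\in N_{i-1}\setminus N_i$. By (\ref{pL}) and $(*)$, we can choose a vertex $b$, a neighbour $x$ of $b$ and a neighbour $y$ of $b^z$, such that $b,x,y$ have three different colours, none occurring on $\Pi$. Apply Lemma~\ref{fork} to $a,x,y$, taking for $F$ the colours of $b$ and of $\Pi-a$. We obtain paths $Q_x$ and $Q_y$.

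The path formed by $\Pi$, $Q_x$ and the edge $xb$ is rainbow. It has at most $(k-e_i)L^2+1+L^2=(k-e_{i-1})L^2+1$ vertices. By induction, some tour of $\D_{i-1}$ begins with its image. Lift the rest of this tour to a walk $R$ of $\D$ starting at $b$. Then $R$ ends at $v^g$ for some $g\in N_{i-1}$. Consider the two walks
$$\Pi,\ Q_x,\ xb,\ R\qquad\hbox{and}\qquad\Pi,\ Q_y,\ yb^z,\ R^z .$$
They lead from $v$ to $v^g$ and to $v^{gz}$, respectively. Both project to tours of $\D_{i-1}$, since $Q_x$ and $Q_y$ have the same vertices and $z\in N_{i-1}$.

At least one of $g$ and $gz$ lies outside $N_i$. Call it $h$, and let $T$ be the corresponding walk. The walks $T,T^h,\dots,T^{h^{p-1}}$ join end to end, and their concatenation projects to a closed walk of $\D_i$, because $h^p\in N_i$. The element $h$ permutes cyclically the $p$ vertices of $\D_i$ above each vertex of $\D_{i-1}$. So each visit of the tour of $\D_{i-1}$ to a vertex gives exactly one visit to each vertex above it. Hence the closed walk is a tour of $\D_i$, and it begins with the image of $\Pi$. \qed

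\noindent{\bf Proof of Theorem~\ref{main3}:} Let $w\in W$ and $u\in U$ be arbitrary. By $(*)$, $w$ has a neighbour $x$ whose colour differs from that of $u$. Let $a$ be a vertex whose colour differs from those of $w,u,x$. Apply Lemma~\ref{fork} to $a,x,u$, with $F$ consisting of the colour of $w$. We obtain paths $Q_x$ and $Q_u$ starting at $a$.

The path $Q_x$ followed by the edge $xw$ is rainbow and has at most $L^2+1$ vertices. Since $e_r\le k-1$, Lemma~\ref{tour} shows that it lies on a Hamilton cycle of $\D$. This cycle consists of $Q_x$, the edge $xw$, and a path $R$ from $w$ to $a$. As $Q_x$ and $Q_u$ have the same vertices, $R$ followed by $Q_u$ is a Hamilton path from $w$ to $u$. \qed

\section{Proof of Theorem~\ref{main1}}

Let $\G$ be as in the theorem, with parts $W$ and $U$, and let $P$ be a Sylow $p$-subgroup of $\Aut(\G)$. By Proposition~\ref{facts}.(1), the orbits of $P$ are $W$ and $U$. So $\G$ is layered by $P$, and all vertex stabilizers in $P$ have the same order.

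\step1 Proof of Theorem~\ref{main1}.(1).

\smallskip
Let $w\in W$. Since $p\nmid d$, the group $P_w$ fixes a neighbour $u$ of $w$, and so $P_w=P_u$. Then $H_w=H_u$ for every normal subgroup $H$ of $P$. Hence every normal subgroup is balanced, and Theorem~\ref{balanced} applies.

\step2 Proof of Theorem~\ref{main1}.(2).

\smallskip
Here $\G$ has $p^{k+1}$ edges, so $P$ is edge-transitive by Proposition~\ref{facts}.(1). Let $\{w,u\}$ be an edge. Then $P_w\cap P_u$ has index $p$ in both $P_w$ and $P_u$, so it is normal in $\langle P_w,P_u\rangle=P$. It therefore fixes every vertex, and is trivial. Thus $P_w=\langle a\rangle$ and $P_u=\langle b\rangle$ are distinct subgroups of order $p$, and $a,b$ give a basis of $P/\Phi(P)$. The maximal subgroup $\Phi(P)\langle ab\rangle$ contains neither $a$ nor $b$, so it is regular on both $W$ and $U$. Now Lemma~\ref{free} applies.

\step3 Proof of Theorem~\ref{main1}.(3).

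\smallskip
Let $\Sigma$ be the spanning subgraph of $\G$ formed by one orbit of $P$ on edges, and let $\mathcal C$ be its set of components. The graph $\Sigma$ is regular, and $P$ is transitive on $\mathcal C$. So, for some $0\le j\le k$, every $\D\in\mathcal C$ has two parts of size $p^j$, and $|\mathcal C|=p^{k-j}$. The stabilizer of $\D$ in $P$ is edge-transitive on $\D$ and preserves its parts. If $j=0$, then $\D$ is a single edge. If $j\ge1$, then (\ref{big}) holds with $j$ in place of $k$, and Theorem~\ref{main3} applies to $\D$. In both cases $\D$ is Hamilton-laceable.

If $j=k$, then $\Sigma$ has a Hamilton path between the ends of an edge, and that edge completes a Hamilton cycle. Suppose that $j<k$. Define a digraph on $\mathcal C$ by drawing an arc $\D\to\D'$, for $\D\ne\D'$, whenever some vertex of $\D$ in $U$ is adjacent in $\G$ to some vertex of $\D'$ in $W$. Every edge of $\G$ between different components gives such an arc, so this digraph is connected. The group $P$ is transitive on its $p^{k-j}$ vertices. By Corollary~\ref{vt}, it has a Hamilton cycle
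$$C_0\to C_1\to\dots\to C_{s-1}\to C_0,\qquad s=p^{k-j}.$$
For each $i$ modulo $s$, choose an edge $\{u_i,w_{i+1}\}$ of $\G$, with $u_i\in U$ a vertex of $C_i$ and $w_{i+1}\in W$ a vertex of $C_{i+1}$. Each $C_i$ has a Hamilton path from $w_i$ to $u_i$. These $s$ paths and the $s$ chosen edges form a Hamilton cycle of $\G$. \qed

\end{document}
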